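\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Tautological rings of connected sums of complex projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tautological ring of $\#^n\CP^2$ for every $n$. It was previously known for $n\le 2$. A polynomial relation among generalised Miller--Morita--Mumford classes holds for all smooth bundles with this fibre if and only if it holds for finitely many torus actions, indexed by the triangulations of an $(n+2)$-gon. Every such relation holds for all positive definite $4$-manifolds with $H_1=0$ and $b_2=n$. The ring is reduced, has Krull dimension $2$, and is a polynomial ring in a range of degrees which grows with $n$. The proof extends Baraglia's Seiberg--Witten theoretic classification of the weights of $\Z_p$-actions from finite fields to rings with nilpotent elements.
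\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented smooth $4$-manifold $X$ whose intersection form is positive definite of rank $n\ge1$, and assume that $H_1(X;\Z)=0$. Cohomology has rational coefficients unless indicated. For a smooth bundle $\pi:E\to B$ with fibre $X$, let $\rho,\eta\in H^4(E)$ be the Pontryagin and Euler classes of the vertical tangent bundle, and write $\la h\ra=\pi_*(h)$ for integration over the fibre. Each polynomial $c\in\Q[p,e]=H^*(BSO(4))$ defines a {\em tautological class}, or generalised Miller--Morita--Mumford class,
\[
\kappa_c=\la c(\rho,\eta)\ra\in H^*(B).
\]
The classes $\kappa_c$ of the universal bundle generate the {\em tautological ring} $R^*(X)\subseteq H^*(B\Diff(X))$. The subject of this paper is the following.

\medskip
{\bf Problem:} Find all polynomial relations among the classes $\kappa_c$ for $\#^n\CP^2$.
\medskip

The answer involves the Farey tessellation. Let $\Lambda=\Z x\oplus\Z y$. The vertices of the tessellation are the primitive vectors of $\Lambda$ up to sign. Each basis $(\alpha,\beta)$ of $\Lambda$ gives an edge $\{\alpha,\beta\}$ and a triangle $\{\alpha,\beta,\alpha-\beta\}$. A {\em Farey polygon} of size $n$ is a union $P$ of $n$ triangles which is connected through edges. It has $n+2$ sides. The dual graph of the tessellation is a tree, and $GL(\Lambda)/\pm1$ acts simply transitively on triangles with ordered vertices. Hence the $GL(\Lambda)$-orbits of Farey polygons of size $n$ correspond to the triangulations of an $(n+2)$-gon, up to rotation and reflection.

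We write a side of $P$ as $(u,v)$, choosing signs so that $u-v$ is the third vertex of the triangle of $P$ on that side. This fixes $(u,v)$ up to order and an overall sign. Set
\begin{equation}\label{equ:kP}
\kappa_c(P)=\sum_{\text{sides }(u,v)}\widetilde c(u,v),\qquad \widetilde c(u,v)=\frac{c(u^2+v^2,uv)}{uv}.
\end{equation}
We will see that this is a polynomial in $x,y$, namely the tautological class of an action of the $2$-torus on $\#^n\CP^2$. Our main theorem is that these actions detect everything.

\begin{theorem}\label{thm:main}
Let $P$ run over representatives of the $GL(\Lambda)$-orbits of Farey polygons of size $n$.
\begin{itemize}
\item[(1)] The assignment $\kappa_c\mapsto(\kappa_c(P))_P$ defines an injective ring homomorphism $R^*(\#^n\CP^2)\to\prod_P\Q[x,y]$.
\item[(2)] For every $X$ as above, $\kappa_c\mapsto\kappa_c$ defines a surjective ring homomorphism $R^*(\#^n\CP^2)\to R^*(X)$.
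\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:structure}
The ring $R^*(\#^n\CP^2)$ is reduced and has Krull dimension $2$. Its minimal primes correspond bijectively to the triangulations of an $(n+2)$-gon up to rotation and reflection, so it is a domain exactly when $n\le3$. Moreover $R^*(\#^3\CP^2)$ is the polynomial ring $\Q[\kappa_{pe},\kappa_{e^2}]$.
\end{corollary}

There is also a closed answer in a stable range. For $k\ge1$ let $L_k\subset\Q[p,e]$ be the space of homogeneous polynomials of degree $k+1$, so that $\kappa_c$ has degree $4k$ for $c\in L_k$. Let $N_k\subseteq L_k$ consist of the $c$ which are even in $e$ and satisfy
\begin{equation}\label{equ:three}
\widetilde c(u,v)+\widetilde c(-u,v-u)+\widetilde c(u-v,-v)=0.
\end{equation}

\begin{theorem}\label{thm:stable}
Given $d\ge1$, for all sufficiently large $n$ the map $c\mapsto\kappa_c$ induces an isomorphism
\[
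\mathrm{Sym}\Big(\bigoplus_{k\ge1}L_k/N_k\Big)\longrightarrow R^*(\#^n\CP^2)
\]
in degrees at most $4d$. We have $\dim N_k=\lfloor (k+1)/2\rfloor-\lfloor k/3\rfloor$, so there are $\lfloor k/2\rfloor+\lfloor k/3\rfloor+2$ polynomial generators in degree $4k$.
\end{theorem}

These results come from the computation of a larger ring of characteristic classes. Let $\Diff_0(X,*)$ be the group of diffeomorphisms which fix a base point and act trivially on $H^2(X;\Z)$. An orthonormal basis of $H^2(X;\Z)$ extends uniquely to classes $w_1,\dots,w_n$ on the universal bundle over $B\Diff_0(X,*)$ which vanish along the base point section $s$. Put
\begin{equation}\label{equ:classes}
p=s^*\rho,\qquad e=s^*\eta,\qquad F_a=\la w_a^3\ra,\qquad D_{ab}=\la w_a^2w_b\ra\quad(a\neq b).
\end{equation}
Let $\A_n$ be the graded commutative $\Q$-algebra with generators $p,e$ of degree $4$, generators $F_a,D_{ab}$ of degree $2$, and the following relations for distinct $a,b,c$:
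\begin{align}
D_{ab}D_{ba}&=0,\tag{R1}\\
D_{ab}D_{ac}&=D_{ab}D_{bc}+D_{ac}D_{cb},\tag{R2}\\
D_{ab}^2+D_{ba}^2&=F_bD_{ab}+F_aD_{ba}+\sum_{c\ne a,b}D_{ac}D_{bc}-e,\tag{R3}\\
F_a^2&=p+2e+\sum_{b\neq a}D_{ab}(D_{ab}-2F_b).\tag{R4}
\end{align}

\begin{theorem}\label{thm:univ}
The classes \eqref{equ:classes} define a homomorphism $\A_n\to H^*(B\Diff_0(X,*))$, which is injective for $X=\#^n\CP^2$. The ring $\A_n$ is reduced and is free over $\Q[p,e]$. With $q$ recording degree $2$, its Hilbert series is
\[
\frac{(1+q)^n}{(1-q^2)^2}\prod_{k=1}^{n-1}(1+nq+kq^2).
\]
\end{theorem}

Torus actions were used to bound tautological rings from below by Galatius--Grigoriev--Randal-Williams \cite{ggrw} and Randal-Williams \cite{rw}, who studied $\CP^2$ in detail. The closest earlier work is that of Baraglia \cite{bartaut}. Using families Seiberg--Witten theory, he proved that $R^*(\CP^2)=\Q[\kappa_{p^2},\kappa_{p^4}]$ and $R^*(\#^2\CP^2)=\Q[\kappa_{p^2},\kappa_{p^3}]$. For general $n$ and simply-connected $X$, he expressed the $\kappa_c$ as polynomials in a version of the classes $D_{ab}$. He also showed that $\kappa_c=0$ for $c\in N_k$, and that $\dim N_k$ is at least the number in Theorem \ref{thm:stable}. This left the ring undetermined for every $n\ge3$, and we know of no later determination. Theorem \ref{thm:stable} says that for large $n$ his linear relations generate all relations in a given degree.

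Our method is taken from Baraglia's recent paper \cite{barwt} on $\Z_p$-actions, which reproves and strengthens theorems of Hambleton--Lee \cite{hl} and Hambleton--Tanase \cite{ht} for groups of prime order. There the equivariant Donaldson theorem, applied to all spin$^c$-structures of index $0$ and to certain ones of index $1$, gives a system of equations over $\Z_p$ called a weight system. The rule ``$a>b$ if $D_{ab}\ne0$'' is shown to be a partial order. This order is then used to decompose any solution into a tree of linear actions on $\CP^2$.

The same equations hold for families, with $H^*(B)$ in place of $\Z_p$. Identities of this kind are due to Baraglia \cite{bartaut,barwt}, and we rederive them only because we need their exact form. The difficulty is that $H^*(B)$ is not a field. The equation $D_{ab}D_{ba}=0$ no longer makes either factor vanish, and a classification over fields could determine $R^*(X)$ only up to nilpotents. The new step is to replace the partial order by a filtration of $\A_n$, whose ideals are generated by the monomials $D_{k_1k_2}D_{k_2k_3}\cdots D_{k_{r-1}k_r}$ representing chains. The filtration bounds the number of generators of $\A_n$ over $\Q[p,e]$ by $2^n(2n)!/(n+1)!$. This is exactly the number of solutions supplied by trees of linear actions, which leaves no room for nilpotent elements.

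\subsection{Structure of the paper}
Section \ref{sec:index} records what Seiberg--Witten theory says about the Dirac operators of a definite family. In Section \ref{sec:weights} we convert this into (R1)--(R4). Section \ref{sec:torus} constructs the torus actions. Section \ref{sec:filt} contains the filtration argument and the proofs of Theorems \ref{thm:main} and \ref{thm:univ}. Corollary \ref{cor:structure} is proved in Section \ref{sec:comp} and Theorem \ref{thm:stable} in Section \ref{sec:large}.

\section{Index theorems for families}\label{sec:index}

By a {\em family} we mean a smooth bundle $\pi:E\to B$ with fibre $X$ over a closed connected manifold. We write $T$ for its vertical tangent bundle. Rational cohomology classes are detected by maps from closed manifolds, and a $\Diff(X)$-bundle over a closed manifold can be smoothed (see \cite[\S1.1]{bartaut}). So an identity of characteristic classes which holds for families holds for arbitrary $\Diff(X)$-bundles.

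By Donaldson's theorem \cite{don}, $H^2(X;\Z)$ has an orthonormal basis.

\begin{definition}
A {\em marking} of a family is a section $s:B\to E$ together with classes $w_1,\dots,w_n\in H^2(E;\Z)$ which satisfy $s^*w_a=0$ and restrict to an orthonormal basis on each fibre.
\end{definition}

\begin{lemma}\label{lem:mark}
Every family admits a marking after pulling back along a map $B'\to B$ which is injective on rational cohomology.
\end{lemma}
\begin{proof}
The isometry group of $H^2(X;\Z)$ is finite, so a finite cover of $B$ trivialises the monodromy. Next pull back along $\pi$ itself. This provides a section, and $\pi^*$ is injective because $\la\eta\ra=n+2\neq0$.

Since $H^1(X;\Z)=0$, the only possible differential on $H^2(X;\Z)$ in the Serre spectral sequence is $d_3$, with values in $H^3(B;\Z)$. It vanishes because of the section. Hence an orthonormal basis extends to classes $w_a$ on $E$, uniquely up to classes from $B$. Replace $w_a$ by $w_a-\pi^*s^*w_a$.
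\end{proof}

The only input from Seiberg--Witten theory is the following families form of Donaldson's theorem.

\begin{theorem}[Baraglia]\label{thm:don}
Suppose that $T$ has a spin$^c$-structure. Let $\mathcal D\in K^0(B)$ be the index of the fibrewise Dirac operator and let $d$ be its rank. Then $c_j(\mathcal D)=0$ for all $j>d$.
\end{theorem}

This is \cite[Theorem 1.1]{barbf} for the family with reversed fibre orientation. That family has $H^+=0$ and index $-\mathcal D$, and the Segre classes of $-\mathcal D$ are the Chern classes of $\mathcal D$.

For $w\in H^2(E)$ define
\[
\Psi(w)=\la w^3\ra-\la w\rho\ra,\qquad
\Phi(w)=15\la w^4\ra-30\la w^2\rho\ra+7\la\rho^2\ra-4\la\eta^2\ra.
\]

\begin{proposition}\label{prop:index}
In a marked family let $w=\sum_ak_aw_a$.
\begin{itemize}
\item[(1)] If every $k_a$ is $\pm1$, then $\Psi(w)=0$ and $\Phi(w)=0$.
\item[(2)] If one $k_a$ is $3$ and the others are $\pm1$, then $4\Phi(w)=5\Psi(w)^2$.
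\end{itemize}
\end{proposition}
\begin{proof}
The bundle of splittings of $s^*T$ into two oriented planes has fibre $SO(4)/T^2$, and pulling back to it is injective on rational cohomology. So we may assume that $w_2(s^*T)$ has an integral lift $z$.

The mod $2$ class $w_2(T)+w+\pi^*z$ vanishes on the fibres. Since $H^1(X;\Z_2)=0$, it is pulled back from $B$. It also vanishes along $s$, so it is zero. Hence $T$ has a spin$^c$-structure with first Chern class $w+\pi^*z$. The families index theorem \cite{as} gives
\[
\exp(-z/2)\,\mathrm{ch}(\mathcal D)=\la\exp(w/2)\widehat A(T)\ra=d+\frac{\Psi(w)}{48}+\frac{\Phi(w)}{5760}+\cdots,
\]
where $d=(\sum_ak_a^2-n)/8$ and we have used $\widehat A(T)=1-\rho/24+(7\rho^2-4\eta^2)/5760+\cdots$.

In case (1) we have $d=0$, and Theorem \ref{thm:don} gives $\mathrm{ch}(\mathcal D)=0$. In case (2) we have $d=1$, and it gives $\mathrm{ch}(\mathcal D)=\exp(c_1(\mathcal D))$. The left side is then the exponential of a class of degree $2$, so $\Phi(w)/5760=\frac12(\Psi(w)/48)^2$.
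\end{proof}

\section{The weight system of a family}\label{sec:weights}

Fix a marked family and define $p,e,F_a,D_{ab}\in H^*(B)$ by \eqref{equ:classes}. We omit $\pi^*$ from the notation. Let $\nu=s_*(1)\in H^4(E)$ be dual to the section and put $\lambda=\nu-e$. Then $h\nu=(s^*h)\nu$ and $\la h\nu\ra=s^*h$ for all $h\in H^*(E)$, and $s^*\nu=e$. Also $\la1\ra=\la w_a\ra=0$ and $\la w_aw_b\ra=\delta_{ab}$.

By the Leray--Hirsch theorem, $(1,w_1,\dots,w_n,\lambda)$ is a basis of $H^*(E)$ over $H^*(B)$. By the formulas above, its dual basis for the pairing $\la hh'\ra$ is $(\nu,w_1,\dots,w_n,1)$. Thus
\begin{equation}\label{equ:expand}
h=s^*h+\sum_a\la hw_a\ra w_a+\la h\ra\lambda.
\end{equation}

Below we expand functions of $\epsilon\in\{\pm1\}^n$ in square-free monomials in the $\epsilon_a$. These monomials are linearly independent. We write $w(\epsilon)=\sum_a\epsilon_aw_a$.

\begin{proposition}\label{prop:table}
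Set $r_a=F_a+3\sum_{b\ne a}D_{ba}$. For $a\neq b$ we have
\begin{align*}
w_aw_b&=D_{ab}w_a+D_{ba}w_b, & w_a^2&=\lambda+F_aw_a+\sum_{c\ne a}D_{ac}w_c,\\
\lambda w_a&=-ew_a, & \lambda^2&=-e\lambda,\\
\rho&=p+\sum_cr_cw_c+3n\lambda, & \eta&=e+2\lambda+\sum_cw_c^2.
\end{align*}
Consequently each $\kappa_c$ is given by a polynomial in $p,e,F_a,D_{ab}$ which depends only on $c$ and $n$.
\end{proposition}
\begin{proof}
The coefficient of $\epsilon_a\epsilon_b\epsilon_c$ in $\Psi(w(\epsilon))=0$ shows that $\la w_aw_bw_c\ra=0$ for distinct $a,b,c$. The coefficient of $\epsilon_a$ shows that $\la\rho w_a\ra=r_a$. The signature theorem gives $\la\rho\ra=3n$. Now \eqref{equ:expand} gives the formulas for $w_aw_b$, $w_a^2$ and $\rho$. The second line follows from $\nu w_a=0$ and $\nu^2=e\nu$.

The class of the diagonal in $H^*(E\times_BE)=H^*(E)\otimes_{H^*(B)}H^*(E)$ induces the identity of $H^*(E)$ as a correspondence. It is therefore $1\otimes\nu+\sum_cw_c\otimes w_c+\lambda\otimes1$. Its restriction to the diagonal is $\eta$, which gives the last formula.

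Finally, these formulas expand $c(\rho,\eta)$ in our basis, and $\kappa_c$ is the coefficient of $\lambda$.
\end{proof}

\begin{proposition}\label{prop:rel}
The classes $p,e,F_a,D_{ab}$ of a marked family satisfy {\rm(R1)--(R4)}.
\end{proposition}
\begin{proof}
For (R2), compute $\la w_a^2w_bw_c\ra$ as $\la(w_aw_b)(w_aw_c)\ra$ and as $\la w_a^2(w_bw_c)\ra$.

For (R3), note that $\la\lambda^2\ra=-e$ and $\la\lambda w_a\ra=0$. Its left side is then $\la(w_aw_b)^2\ra$ and its right side is $\la(w_a^2)(w_b^2)\ra$.

For (R1), the coefficient of $\epsilon_a\epsilon_b$ in $\Phi(w(\epsilon))=0$ gives
\[
\la\rho w_aw_b\ra=\la w_a^3w_b+w_aw_b^3\ra+3\sum_{c\ne a,b}\la w_aw_bw_c^2\ra.
\]
Substitute $w_aw_b=D_{ab}w_a+D_{ba}w_b$ throughout. The left side becomes $D_{ab}r_a+D_{ba}r_b$. The right side becomes
\[
D_{ab}F_a+D_{ba}F_b+2D_{ab}D_{ba}+3\sum_{c\ne a,b}(D_{ab}D_{ca}+D_{ba}D_{cb}).
\]
The difference of the two is $4D_{ab}D_{ba}$.

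For (R4), fix $a$ and let $w'=\sum_{b\ne a}\epsilon_bw_b$. By Proposition \ref{prop:index}(1), the polynomials $\Psi(tw_a+w')$ and $\Phi(tw_a+w')$ in $t$ are divisible by $t^2-1$. Their leading coefficients determine the quotients:
\begin{align*}
\Psi(tw_a+w')&=(t^2-1)\big(tF_a+3\la w_a^2w'\ra\big),\\
\Phi(tw_a+w')&=15(t^2-1)\big((t^2+1)\la w_a^4\ra+4t\la w_a^3w'\ra+6\la w_a^2w'^2\ra-2\la w_a^2\rho\ra\big).
\end{align*}
Put $t=3$, apply Proposition \ref{prop:index}(2), and average over the signs $\epsilon_b$. The result is
\begin{equation}\label{equ:avg}
5\la w_a^4\ra+3\sum_{b\ne a}\la w_a^2w_b^2\ra-\la w_a^2\rho\ra=3F_a^2+3S,\qquad S=\sum_{b\neq a}D_{ab}^2.
\end{equation}
With sums over distinct $b,c\ne a$, write
\[
S'=\sum_bD_{ba}^2,\quad M=\sum_bF_bD_{ab},\quad M'=\sum_bF_aD_{ba},\quad N=\sum_{b,c}D_{ab}D_{cb}.
\]
Proposition \ref{prop:table} gives $\la w_a^4\ra=F_a^2+S-e$ and $\sum_b\la w_a^2w_b^2\ra=S+S'$, as well as
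\[
\la w_a^2\rho\ra=F_a^2+3M'+M+3S+3N+p-3ne.
\]
So \eqref{equ:avg} reads $F_a^2+2S-M+3(S'-M'-N)=p-(3n-5)e$. Summing (R3) over $b$ gives $S'-M'-N=M-S-(n-1)e$. Hence $F_a^2=p+2e+S-2M$, which is (R4).
\end{proof}

Thus every marked family determines a homomorphism $\A_n\to H^*(B)$. By analogy with \cite{barwt}, we call it the {\em weight system} of the family.

\section{Torus actions}\label{sec:torus}

Let $\mathbb T$ be the $2$-torus with character lattice $\Lambda$, so that $H^*(B\mathbb T)=\Q[x,y]$. The actions below are the torus versions of the tree connected sums in \cite{ht,barwt}. They belong to the classification of Orlik--Raymond \cite{or}.

For a basis $(\alpha,\beta)$ of $\Lambda$, let $\CP^2(\alpha,\beta)=\mathbb P(\C\oplus\C_\alpha\oplus\C_\beta)$. Its fixed points $o_0,o_1,o_2$ have tangent weights
\begin{equation}\label{equ:wts}
(\alpha,\beta),\qquad(-\alpha,\beta-\alpha),\qquad(\alpha-\beta,-\beta).
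\end{equation}
The equivariant Chern class $w$ of the tautological line bundle restricts to $0,\alpha,\beta$ at these points. The localisation formula \cite{ab} gives $\la w^3\ra=\alpha+\beta$.

A {\em binary tree} is a rooted tree in which every node has a left slot and a right slot, each either vacant or occupied by one child. Let $\mathcal T_n$ be the set of binary trees with $n$ nodes, labelled bijectively by $1,\dots,n$, with a sign attached to each node. Binary trees are counted by the Catalan numbers, so
\begin{equation}\label{equ:count}
|\mathcal T_n|=2^n\frac{(2n)!}{(n+1)!}.
\end{equation}

Given $\tau\in\mathcal T_n$, we assign a basis $(\alpha_a,\beta_a)$ of $\Lambda$ to each node $a$. In the following, $\pm$ is the sign of the node receiving the basis. The root receives $\pm(x,y)$. A left child of $b$ receives $\pm(\alpha_b,\beta_b-\alpha_b)$, and a right child of $b$ receives $\pm(\alpha_b-\beta_b,\beta_b)$.

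Take a copy of $\CP^2(\alpha_a,\beta_a)$ for each node. Join the point $o_0$ of a left child to the point $o_1$ of its parent by an equivariant connected sum, and join $o_0$ of a right child to $o_2$ of its parent. By \eqref{equ:wts}, the tangent representations match with opposite orientations. We obtain a $\mathbb T$-manifold $X_\tau$ diffeomorphic to $\#^n\CP^2$.

Use the point $o_0$ of the root as base point. Let $w_a$ be the pullback of $w$ under the equivariant degree one map which collapses $X_\tau$ onto its $a$-th summand. This marks the Borel construction of $X_\tau$. Its weight system is a homomorphism
\[
\varphi_\tau:\A_n\to\Q[x,y],\qquad \varphi_\tau(p)=x^2+y^2,\quad\varphi_\tau(e)=xy.
\]

\begin{lemma}\label{lem:distinct}
The homomorphisms $\varphi_\tau$, $\tau\in\mathcal T_n$, are pairwise distinct.
\end{lemma}
\begin{proof}
Since the collapse maps have degree one, $\varphi_\tau(F_a)=\alpha_a+\beta_a$.

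The class $w_a$ vanishes at all fixed points outside the summands of $a$ and its descendants. Suppose that $a$ descends from the left slot of $b$. Then $w_b$ restricts to $\alpha_b$ at every fixed point in those summands. Restriction to the fixed set is injective, so $w_aw_b=\alpha_bw_a$. Similarly $w_aw_b=\beta_bw_a$ if $a$ descends from the right slot of $b$, and $w_aw_b=0$ if neither node descends from the other. Hence $\varphi_\tau(D_{ab})$ is $\alpha_b$ or $\beta_b$, according to the slot, when $a$ is a descendant of $b$. It is zero otherwise.

So $\varphi_\tau$ determines the labelled rooted tree. We recover the slots and signs by working down from the root. Suppose that $(\alpha_b,\beta_b)$ is known up to sign. Then $\varphi_\tau(F_b)\ne0$ fixes the sign of $b$. For each child $a$, the value $\varphi_\tau(D_{ab})$ fixes the slot of $a$, and hence $(\alpha_a,\beta_a)$ up to sign.
\end{proof}

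The three pairs in \eqref{equ:wts} are the sides of the Farey triangle $\{\alpha,\beta,\alpha-\beta\}$, with signs chosen as in the introduction. The triangle of a child is the neighbour of its parent's triangle across the side used in the connected sum. So the triangles of the nodes of $\tau$ form a Farey polygon $P_\tau$, and its sides are the tangent weights at the fixed points of $X_\tau$. The localisation formula gives
\begin{equation}\label{equ:loc}
\kappa_c(X_\tau)=\kappa_c(P_\tau)\in\Q[x,y].
\end{equation}
The polygons $P_\tau$ are exactly those of size $n$ having $(x,y)$ as a side. Every Farey polygon of size $n$ is therefore $GL(\Lambda)$-equivalent to some $P_\tau$. Note also that $\kappa_c(gP)=g\kappa_c(P)$ for $g\in GL(\Lambda)$.

\section{The universal weight system}\label{sec:filt}

For a sequence $K=(k_1,\dots,k_r)$ of distinct indices, put
\[
\theta_K=D_{k_1k_2}D_{k_2k_3}\cdots D_{k_{r-1}k_r}\in\A_n,
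\]
with $\theta_K=1$ if $r=1$. We also write $K$ for the underlying set. The next lemma takes the place of the order axioms proved in \cite[\S5]{barwt}.

\begin{lemma}\label{lem:chain}
The following hold in $\A_n$.
\begin{itemize}
\item[(1)] $\theta_KD_{k_jk_i}=0$ for $i<j$.
\item[(2)] $\theta_KD_{k_ik_j}=\theta_KD_{k_{j-1}k_j}$ for $i<j$.
\item[(3)] For $b\notin K$, let $K[j]$ be obtained by inserting $b$ immediately after $k_j$. Then $\theta_KD_{k_ib}=\sum_{j=i}^r\theta_{K[j]}$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) It suffices to show that every cyclic product $D_{a_1a_2}D_{a_2a_3}\cdots D_{a_la_1}$ with distinct indices vanishes. For $l=2$ this is (R1). For $l\geq3$, (R2) gives $D_{a_1a_2}D_{a_2a_3}=D_{a_1a_3}(D_{a_1a_2}-D_{a_3a_2})$. So the product is a multiple of a shorter cyclic product, and we conclude by induction.

For (2) and (3) we use the following instance of (R2), valid for $i<r$ and $b\ne k_i,k_{i+1}$:
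\begin{equation}\label{equ:slide}
D_{k_ik_{i+1}}D_{k_ib}=D_{k_ik_{i+1}}D_{k_{i+1}b}+D_{k_ib}D_{bk_{i+1}}.
\end{equation}
Multiply it by the other factors of $\theta_K$. If $b=k_j$ with $j>i+1$, the last term then contains a cyclic product. So $\theta_KD_{k_ik_j}=\theta_KD_{k_{i+1}k_j}$, and (2) follows. If $b\notin K$, we get $\theta_KD_{k_ib}=\theta_KD_{k_{i+1}b}+\theta_{K[i]}$. Since $\theta_KD_{k_rb}=\theta_{K[r]}$, (3) follows.
\end{proof}

For $U\subseteq\{1,\dots,n\}$, let $Q_U$ be the quotient of $\A_n$ by $p$, $e$, and all $F_t$ and $D_{tb}$ with $t\in U$ and $b\neq t$. Define
\[
G_m=\prod_{k=1}^{m-1}(1+nq+kq^2),\qquad g_m=(1+(n-m)q)\,G_m\qquad(m\geq1),
\]
and $g_0=1$. Inequalities between power series are meant coefficientwise.

\begin{proposition}\label{prop:bound}
If $|U|=n-m$, then the Hilbert series of $Q_U$ is at most $(1+q)^mg_m$.
\end{proposition}
\begin{proof}
We use induction on $m$. If $m=0$, then $Q_U=\Q$. Let $m\geq1$ and choose an index $k_1\notin U$. Call $K=(k_1,\dots,k_r)$ a {\em chain} if its entries are distinct, lie outside $U$, and begin with the chosen index. There are $(m-1)!/(m-r)!$ chains of length $r$. Let $I_r\subseteq Q_U$ be the ideal generated by the corresponding $\theta_K$. Then
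\[
Q_U=I_1\supseteq I_2\supseteq\dots\supseteq I_{m+1}=0.
\]
The quotient $I_r/I_{r+1}$ is the sum of the cyclic submodules $M_K$ generated by these $\theta_K$. We bound each $M_K$.

Let $\mathcal C$ be the graded algebra of operators on $M_K$ generated by all $F_k$ and $D_{kb}$ with $k\in K$. Write $f_i$, $d_i$ and $\xi_t$ for the operators $F_{k_i}$, $D_{k_ik_{i+1}}$ and $D_{k_rt}$, where $t\in U$. Since $M_K$ is cyclic, an operator is determined by its value on $\theta_K$. Lemma \ref{lem:chain} therefore shows that $D_{k_ib}$ acts as
\[
\begin{cases}
0&\text{if } b=k_j,\ j<i,\\
d_{j-1}&\text{if } b=k_j,\ j>i,\\
0&\text{if } b\notin K\cup U,\\
\xi_b&\text{if } b\in U.
\end{cases}
\]
In the third case we used that every $K[j]$ is a chain of length $r+1$. In the fourth we used that $\theta_{K[j]}$ contains the factor $D_{bk_{j+1}}=0$ when $j<r$. So $\mathcal C$ is generated by the $f_i$, $d_i$ and $\xi_t$.

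In $Q_U$, relation (R2) gives $D_{k_rt}D_{k_rt'}=0$ for distinct $t,t'\in U$, and (R3) gives $D_{k_rt}^2=0$. So any product of two of the $\xi_t$ is zero. Relation (R3) for the pair $k_i,k_{i+1}$ and relation (R4) for $k_i$ now become
\[
d_i^2=f_{i+1}d_i+\sum_{j=i+1}^{r-1}d_j^2,\qquad
f_i^2=\sum_{j=i}^{r-1}d_j(d_j-2f_{j+1}).
\]
Thus each entry of the list $f_r,d_{r-1},f_{r-1},\dots,d_1,f_1$ satisfies a monic quadratic equation over the algebra generated by the earlier entries. It follows that $\mathcal C$ is spanned by square-free monomials in these $2r-1$ elements, each multiplied by $1$ or by a single $\xi_t$. Its Hilbert series is therefore at most $(1+(n-m)q)(1+q)^{2r-1}$.

Let $\mathcal C_+$ be the positive degree part of $\mathcal C$. Then $M_K/\mathcal C_+M_K$ is a cyclic $Q_{U\cup K}$-module, generated in degree $2(r-1)$. By the graded Nakayama lemma, homogeneous lifts of a basis of this quotient generate $M_K$ over $\mathcal C$. Using the inductive hypothesis for $U\cup K$, the Hilbert series of $M_K$ is at most
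\[
q^{r-1}\,(1+(n-m)q)(1+q)^{2r-1}\,(1+q)^{m-r}g_{m-r}.
\]
Summing over all chains bounds the Hilbert series of $Q_U$ by
\[
(1+q)^m(1+(n-m)q)\,\Sigma_m,\qquad\Sigma_m=\sum_{r=1}^m\frac{(m-1)!}{(m-r)!}(q+q^2)^{r-1}g_{m-r}.
\]
It remains to check that $\Sigma_m=G_m$. We have $\Sigma_1=1$. For $m\geq2$, separating the term $r=1$ and using induction gives
\[
\Sigma_m=g_{m-1}+(m-1)(q+q^2)\Sigma_{m-1}=\big(1+nq+(m-1)q^2\big)G_{m-1}=G_m.\qedhere
\]
\end{proof}

\begin{remark}
Products of the shape $G_n$ occur in the enumeration of labelled forests by descents \cite{gs}. For an algebro-geometric relative of $\A_n$, in which the order of the blow-ups is fixed, see \cite{mar}.
\end{remark}

\begin{theorem}\label{thm:detect}
The ring $\A_n$ is a free $\Q[p,e]$-module, and $\A_n/(p,e)$ has Hilbert series $(1+q)^nG_n$. The map $(\varphi_\tau)_\tau:\A_n\to\prod_{\tau\in\mathcal T_n}\Q[x,y]$ is injective.
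\end{theorem}
\begin{proof}
Choose homogeneous $m_1,\dots,m_l\in\A_n$ lifting a basis of $Q_\emptyset=\A_n/(p,e)$. They generate $\A_n$ over $\Q[p,e]$. Setting $q=1$ in Proposition \ref{prop:bound} and using \eqref{equ:count}, we find
\[
l\le2^n\prod_{k=1}^{n-1}(n+1+k)=|\mathcal T_n|.
\]

By Lemma \ref{lem:distinct} and Dedekind's lemma on the independence of characters, the $\varphi_\tau$ are linearly independent over the field $\Q(x,y)$. They all restrict to the same injective map on $\Q[p,e]$. Hence a linear combination of them which vanishes on every $m_i$ vanishes identically. So the $|\mathcal T_n|\times l$ matrix $(\varphi_\tau(m_i))$ has independent rows. Therefore $l=|\mathcal T_n|$, the matrix is invertible over $\Q(x,y)$, and the bound on the Hilbert series of $Q_\emptyset$ is an equality.

Suppose that $\sum_ih_im_i$, with $h_i\in\Q[p,e]$, is killed by every $\varphi_\tau$. Invertibility gives $h_i(x^2+y^2,xy)=0$, so $h_i=0$ for all $i$. This proves both freeness and injectivity.
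\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The classes $w_a$ exist and are unique by the argument in Lemma \ref{lem:mark}, and the homomorphism exists by Proposition \ref{prop:rel}. The statements about the structure of $\A_n$ follow from Theorem \ref{thm:detect}.

Every isometry of $H^2(\#^n\CP^2;\Z)$ is induced by a diffeomorphism \cite[\S2]{bartaut}. So each $X_\tau$ can be identified with $X=\#^n\CP^2$ in a way that matches base points and orthonormal bases. The action then gives a map $B\mathbb T\to B\Diff_0(X,*)$, and $\varphi_\tau$ factors through $H^*(B\Diff_0(X,*))$. Injectivity follows from Theorem \ref{thm:detect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be a polynomial in the symbols $\kappa_c$, and let $f(P)\in\Q[x,y]$ be its value on the $\kappa_c(P)$. If $f=0$ in $R^*(\#^n\CP^2)$, then \eqref{equ:loc} shows that $f(P)=0$ for all Farey polygons $P$ of size $n$.

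Conversely, suppose that $f(P)=0$ for all such $P$. By Propositions \ref{prop:table} and \ref{prop:rel}, there is an element $\widehat f\in\A_n$, independent of $X$, which the weight system of any marked family sends to the value of $f$ on that family. In particular $\varphi_\tau(\widehat f)=f(P_\tau)=0$ for all $\tau$. Theorem \ref{thm:detect} gives $\widehat f=0$. So $f$ vanishes on every marked family with fibre $X$, and by Lemma \ref{lem:mark} on every family. Thus $f=0$ in $R^*(X)$. These two implications prove (1) and (2).
\end{proof}

\section{Irreducible components}\label{sec:comp}

\begin{proof}[Proof of Corollary \ref{cor:structure}]
Write $R=R^*(\#^n\CP^2)$. Let $\mathfrak p_P$ be the kernel of the map $R\to\Q[x,y]$ defined by a Farey polygon $P$. These are finitely many prime ideals, and their intersection is zero by Theorem \ref{thm:main}. So $R$ is reduced.

The subring $R/\mathfrak p_P\subseteq\Q[x,y]$ contains all the power sums
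\begin{equation}\label{equ:power}
\kappa_{p^ie^{j+1}}(P)=\sum_{\text{sides }(u,v)}(u^2+v^2)^i(uv)^j,\qquad i,j\ge0.
\end{equation}
By Newton's identities, $u^2+v^2$ and $uv$ are integral over it for each side, and hence so are $u$ and $v$. Thus $\Q[x,y]$ is integral over $R/\mathfrak p_P$, which therefore has dimension $2$. It follows that $\dim R=2$ and that the minimal primes of $R$ are the $\mathfrak p_P$.

Equivalent polygons give the same prime. Conversely, suppose that $\mathfrak p_P=\mathfrak p_{P'}$. By integrality there is an embedding $\iota$ of $\Q[x,y]$ in an algebraic closure of $\Q(x,y)$ such that $\iota(\kappa_c(P'))=\kappa_c(P)$ for all $c$. The sums \eqref{equ:power} determine the multiset of pairs $(u^2+v^2,uv)$. Each such pair determines $(u,v)$ up to order and an overall sign. So $\iota$ carries the sides of $P'$ onto those of $P$. A side is a basis of $\Lambda$, so $\iota$ restricts to an element of $GL(\Lambda)$ carrying $P'$ to $P$.

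For $n\le3$ there is only one triangulation up to symmetry. For $n\ge4$ the fan and the zigzag are inequivalent. So $R$ is a domain exactly when $n\le3$.

For $n=3$, put $z=y-x/2$ and take the polygon $P$ with sides
\[
(x,z+\tfrac32x),\ \ (z+\tfrac32x,z+\tfrac12x),\ \ (z+\tfrac12x,z-\tfrac12x),\ \ (z-\tfrac12x,z-\tfrac32x),\ \ (z-\tfrac32x,-x).
\]
It is preserved by $(x,z)\mapsto(\pm x,\pm z)$, so $R$ embeds in $\Q[x^2,z^2]$. From \eqref{equ:power} we get $\kappa_{pe}(P)=12x^2+8z^2$ and $\kappa_{e^2}(P)=\frac{17}4x^2+3z^2$. These are linearly independent, so they freely generate $\Q[x^2,z^2]$.
\end{proof}

\section{Large $n$}\label{sec:large}

Suppose that a Farey polygon is enlarged by attaching the triangle $\{u,v,u+v\}$ to a side $(u,v)$. That side is replaced by $(u,u+v)$ and $(u+v,v)$. So $\kappa_c$ increases by
\[
\delta_c(u,v)=\widetilde c(u,u+v)+\widetilde c(u+v,v)-\widetilde c(u,v).
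\]
For $c\in L_k$ this is a homogeneous polynomial of degree $2k$ in $u,v$, since it is a difference of two polynomials.

Let $V$ be the space of homogeneous polynomials of degree $2k$ in $\alpha,\beta$, where $k\geq1$. Let $\Gamma\subset GL_2(\Z)$ be the stabiliser of the triangle $\{\alpha,\beta,\alpha-\beta\}$. It is dihedral of order $12$ and permutes the three sides \eqref{equ:wts} through the full symmetric group. Let $\sigma(\alpha,\beta)=(\alpha,-\beta)$. Then $\Gamma$ and $\sigma$ generate $GL_2(\Z)$. Since $V$ is a non-trivial irreducible representation of $SL_2(\Z)$, neither $V$ nor $V^*$ has a non-zero vector fixed by both $\Gamma$ and $\sigma$.

\begin{lemma}\label{lem:N}
For $c\in L_k$, we have $\delta_c=0$ if and only if $c\in N_k$. Moreover $\dim N_k=\lfloor(k+1)/2\rfloor-\lfloor k/3\rfloor$.
\end{lemma}
\begin{proof}
Write $\widetilde c=g+h$, where $g$ and $h$ come from the parts of $c$ which are even and odd in $e$ respectively. Then $\sigma g=-g$, while $h$ is a polynomial with $\sigma h=h$. Let $g_i$ and $h_i$, for $i=0,1,2$, be their values on the three pairs \eqref{equ:wts}. Put $O=g_0+g_1+g_2$. Substituting $(\alpha,\beta)=(u,-v)$ gives
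\[
\delta_c=O+h_1+h_2-h_0.
\]
This vanishes if $c\in N_k$, as then $h=0$ and $O=0$.

Conversely, suppose that it vanishes. Applying elements of $\Gamma$, which fix $O$ and permute the $h_i$, gives $h_0=h_1=h_2$. So $h$ is fixed by $\Gamma$ and by $\sigma$, and hence $h=0$. Then $O=0$, so $c\in N_k$.

The space $N_k$ is the kernel of the map $c\mapsto O$ from the $e$-even part of $L_k$ to $V^\Gamma$. The source has dimension $\lfloor(k+1)/2\rfloor+1$. The basic invariants of $\Gamma$ have degrees $2$ and $6$, so the target has dimension $\lfloor k/3\rfloor+1$. It remains to show that the map is onto.

Every symmetric $g\in V$ with $\sigma g=-g$ equals $\widetilde c$ for some $e$-even $c$, and then $O$ is three times the $\Gamma$-average of $g$. Let $\ell$ be a functional on $V^\Gamma$ which kills the image, and extend it to $V$ by averaging over $\Gamma$. For $f\in V$, let $f'$ be its symmetrisation in $\alpha,\beta$. The interchange of $\alpha$ and $\beta$ lies in $\Gamma$ and commutes with $\sigma$ on $V$. Therefore $\ell(f-\sigma f)=\ell(f'-\sigma f')=0$. So $\ell$ is fixed by $\Gamma$ and by $\sigma$, and hence $\ell=0$.
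\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $c\in N_k$. Then $\kappa_c$ vanishes on a single triangle by \eqref{equ:three}, and it is unchanged by attaching triangles by Lemma \ref{lem:N}. So $\kappa_c=0$ in $R^*(\#^n\CP^2)$ by Theorem \ref{thm:main}, and the map in the statement is defined. It is onto because the tautological classes of degree $0$ are constants. The count of generators follows from Lemma \ref{lem:N} and $\dim L_k=k+2$.

For injectivity, put $W=\bigoplus_{k\le d}L_k/N_k$. A relation of degree at most $4d$ is a polynomial function $f$ on $W^*$ of ordinary degree at most $d$. Each Farey polygon $P$ of size $n$ gives a point $z(P)\in W^*$, obtained by evaluating $\kappa_c(P)$ at $x=0$, $y=1$. The function $f$ vanishes at all these points. For integers $s,t$, let $\delta(s,t)\in W^*$ be the functional $c\mapsto\delta_c(s,t)$.

Let $\Pi_m$ be the fan of the triangles $\{x,\,y+(i-1)x,\,y+ix\}$ for $1\le i\le m$. Then $z(\Pi_{m+1})=z(\Pi_m)+\delta(0,1)$. The fan has $m$ sides which evaluate to $(1,1)$. Attaching a triangle to a side with value $(s,t)$ creates sides with values $(s,s+t)$ and $(s+t,t)$. Starting from $(1,1)$, this rule generates a binary tree in which each pair of coprime positive integers occurs exactly once. Call a finite subtree containing $(1,1)$ a {\em branch}, and for a branch $\mathfrak b$ put
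\[
z(\mathfrak b)=\sum_{(s,t)\in\mathfrak b}\big(\delta(s,t)-\delta(0,1)\big).
\]
Suppose that we attach branches to distinct sides of $\Pi_m$ with value $(1,1)$, obtaining a polygon $P$ of size $n$. Then $z(P)$ equals $z(\Pi_n)$ plus the sum of the $z(\mathfrak b)$ over the attached branches.

We claim that the $z(\mathfrak b)$ span $W^*$. Their span contains $\delta(s,t)-\delta(0,1)$ for all coprime positive $s,t$. If $\sum_kc_k\in W$ is annihilated by these, then the polynomial $\sum_k\delta_{c_k}$ is constant on a Zariski dense set. Its homogeneous components $\delta_{c_k}$ have positive degree, so they vanish. By Lemma \ref{lem:N}, $c_k\in N_k$ for each $k$. This proves the claim.

Choose branches $\mathfrak b_1,\dots,\mathfrak b_J$ such that the $z(\mathfrak b_j)$ form a basis of $W^*$, and let $n\ge d\sum_j(|\mathfrak b_j|+1)$. For any $m_1,\dots,m_J\in\{0,\dots,d\}$, the fan with $m=n-\sum_jm_j|\mathfrak b_j|$ triangles has $m\geq dJ$. So it has room for $m_j$ copies of each $\mathfrak b_j$. Hence $f$ vanishes at every point of the grid
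\[
z(\Pi_n)+\sum_jm_jz(\mathfrak b_j),\qquad 0\le m_j\le d.
\]
A polynomial of degree at most $d$ which vanishes on this grid is zero.
\end{proof}

\begin{remark}
Equation \eqref{equ:three} is the three-term relation familiar from period polynomials \cite{kz}, and $\dim N_k$ equals the dimension of the space of modular forms of weight $2k+2$ for $SL_2(\Z)$. The first relation listed in \cite{bartaut} beyond those of the families signature theorem has $c=4p^4e^2-41p^2e^4+100e^6$. For this $c$,
\[
\widetilde c=4u^9v-25u^7v^3+42u^5v^5-25u^3v^7+4uv^9,
\]
which is, up to a scalar, the odd period polynomial of the cusp form of weight $12$.
\end{remark}

\end{document}
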